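# A short completeness proof for common knowledge with names

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bílková, Christoff and Roy axiomatized common knowledge in Grove and Halpern's epistemic logic with names. We give a short, self-contained proof of their theorem, consisting of an explicit finite model, one lemma, and an induction on subformulas. Taking two copies of the model also yields a joint axiomatization of common and distributed knowledge, which they left open.

## 1. Previous work and what is new

Grove and Halpern [GH] axiomatized the modalities $E_n$ ("everyone named $n$ knows") and $S_n$ ("someone named $n$ knows"), where the bearers of a name vary from state to state. The main theorem of Bílková, Christoff and Roy [BCR, Theorem 3] extends this to common knowledge $C_n$.

Theirs is the only proof of that theorem known to me. It builds a model on a set of formulas defined by eight closure conditions, and proves a six-part lemma about it. The hard part combines an induction on paths, a case distinction on empty names, and the construction of a successor state using choice functions, distributivity and Lindenbaum's lemma.

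Later work on such groups either omits common knowledge [BS] or takes groups to be rigid [HS]. There are also general completeness theorems for transitive closure and iteration, but they do not apply as stated. The theorem of [KSZ] concerns normal logics, and $S_n$ is not normal. Those of [HK, SV] start from rank-one axiomatizations, and $S_n\varphi\to\varphi$ is not of rank one.

This paper makes two contributions.

1. **A simpler proof of [BCR, Theorem 3] at full strength** (Section 3). The new ingredient is the naming function (5). It makes "everyone knows $X$" coincide with provability for *every* set $X$ of states. The two principles for $C_n$ then say exactly that $C_n\varphi$ defines the required greatest fixed point. All the steps of [BCR] listed above disappear.
2. **A joint axiomatization of common and distributed knowledge with names** (Section 4). This is posed as open in the conclusion of [BCR], and I know of no earlier solution.

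Several ideas are borrowed. Building a finite model from consistent conjunctions, and applying induction to disjunctions of them, is due to Kozen and Parikh [KP]. Defining neighbourhoods by consistency goes back to Parikh [P]. Our lemma is a form of what Hansen and Kupke [HK] call strong coherence. Taking agents to be sets of states, cut down by what everyone knows, is from [GH]. Copying states is a standard way to handle distributed knowledge; see [WÅ] for earlier methods. No result of these papers is used in the proofs.

## 2. The theorem

Fix a set $N$ of names. Formulas are given by
$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid E_n\varphi\mid S_n\varphi\mid C_n\varphi\qquad(n\in N).$$

A *model* consists of nonempty sets $W$ of states and $A$ of agents, relations $R_a\subseteq W\times W$ for $a\in A$, a naming function $\mu:W\times N\to\mathcal P(A)$, and a valuation $\pi$. We require $w\in R_a(w)$ whenever $a\in\mu(w,n)$. In an *S5 model*, every $R_a$ is an equivalence relation on $W$. The side condition on nameless agents in [BCR] is dealt with at the end of Section 3.

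Put $Q_n(w)=\bigcup_{a\in\mu(w,n)}R_a(w)$, and let $Q_n^+$ be the transitive closure of $Q_n$. Writing $\|\varphi\|$ for the set of states satisfying $\varphi$, the modal clauses are
$$
\begin{aligned}
w\models S_n\varphi&\iff R_a(w)\subseteq\|\varphi\|\text{ for some }a\in\mu(w,n),\\
w\models E_n\varphi&\iff Q_n(w)\subseteq\|\varphi\|,\\
w\models C_n\varphi&\iff Q_n^+(w)\subseteq\|\varphi\|.
\end{aligned}
$$

The system $AX_{\mathcal N}$ has all propositional tautologies, modus ponens, and the following.

- **K:** $E_n\varphi\wedge E_n(\varphi\to\psi)\to E_n\psi$.
- **Nec:** from $\varphi$ infer $E_n\varphi$.
- **T:** $S_n\varphi\to\varphi$.
- **Int₁:** $S_n\varphi\wedge E_n(\varphi\to\psi)\to S_n\psi$.
- **Int₂:** $\neg E_n\bot\to S_n\top$.

The system $AX_{\mathcal{NC}}$ adds the analogues of K and Nec for $C_n$, which our completeness proof does not need, and two further principles.

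- **FP:** $C_n\varphi\to E_n(\varphi\wedge C_n\varphi)$.
- **Ind:** from $\psi\to E_n(\psi\wedge\varphi)$ infer $\psi\to C_n\varphi$.

A formula is *consistent* if its negation is not provable.

**Theorem 1.** *A formula is provable in $AX_{\mathcal{NC}}$ if and only if it is valid in all models. Moreover, every consistent formula with $k$ subformulas is satisfiable in an S5 model with at most $2^k$ states.*

## 3. The proof

### Soundness

In any model and for any $X\subseteq W$, the set $\{w:Q_n^+(w)\subseteq X\}$ is the largest $Y\subseteq W$ such that
$$Q_n(w)\subseteq Y\cap X\quad\text{for all }w\in Y.\tag{1}$$
Indeed, this set satisfies (1). And if $Y$ satisfies (1), then every state reached from $Y$ in one or more steps lies in $Y\cap X$.

With $X=\|\varphi\|$, these two facts are the soundness of FP and Ind. Axiom T holds because named agents have $w\in R_a(w)$. Int₁ holds because a witness for $S_n\varphi$ knows whatever everyone named $n$ knows. Both sides of Int₂ say that $\mu(w,n)\ne\varnothing$. Finally, $E_n$ and $C_n$ are relational box operators, so they satisfy K and Nec.

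### Notation

Write $\varphi\le\psi$ when $\varphi\to\psi$ is provable. For $O\in\{E_n,S_n\}$, axioms K and Int₁ read $O\varphi\wedge E_n(\varphi\to\psi)\le O\psi$. By Nec, $O$ is therefore monotone, and so respects provable equivalence. Since $E_n\psi\le E_n(\varphi\to\varphi\wedge\psi)$, we also get
$$O\varphi\wedge E_n\psi\le O(\varphi\wedge\psi).\tag{2}$$

### The model

Let $\chi$ be consistent, and let $\Sigma=\{\sigma_1,\dots,\sigma_k\}$ be its set of subformulas.

**States.** Let $W$ be the set of consistent conjunctions $\pm\sigma_1\wedge\dots\wedge\pm\sigma_k$, where $\pm\sigma$ is $\sigma$ or $\neg\sigma$. Inside a formula, a set $X\subseteq W$ stands for the disjunction of its members.

The states are pairwise inconsistent, and their disjunction is provable. So intersection and complement of sets agree with $\wedge$ and $\neg$, up to provable equivalence. Each $\sigma\in\Sigma$ is provably equivalent to the set $[\sigma]$ of states that choose it positively, and
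$$w\in[\sigma]\iff w\le\sigma\iff w\wedge\sigma\text{ is consistent}.\tag{3}$$
Let an atom $p$ be true at $w$ iff $w\le p$.

**Agents.** Let $A=\mathcal P(W)$. Put $uR_av$ iff $u$ and $v$ are both in $a$ or both outside $a$. This is an equivalence relation.

**Names.** Given $w$ and $n$, consider the sets $X\subseteq W$ with $w\le E_nX$. This finite family contains $W$ by Nec. It is closed under intersections by (2), and under supersets by monotonicity. So it has a least member $e=e(w,n)$, and
$$w\le E_nX\iff e\subseteq X.\tag{4}$$
Define
$$\boxed{\ \mu(w,n)=\{a\subseteq e(w,n):\ w\wedge S_na\text{ is consistent}\}.\ }\tag{5}$$
If $a\in\mu(w,n)$, then $w\wedge a$ is consistent by T. Hence $w\in a$, and so $R_a(w)=a$.

### The lemma

**Lemma.** *For all $w\in W$, $n\in N$ and $X\subseteq W$:*

- **(S)** *some $a\in\mu(w,n)$ is contained in $X$ iff $w\wedge S_nX$ is consistent;*
- **(E)** *every $a\in\mu(w,n)$ is contained in $X$ iff $w\le E_nX$.*

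*Proof.* (S) Left to right is monotonicity. Conversely, $w\le E_ne$ and (2) give $w\wedge S_nX\le w\wedge S_n(X\cap e)$. So if $w\wedge S_nX$ is consistent, then $X\cap e\in\mu(w,n)$.

(E) If $w\le E_nX$, then every $a\in\mu(w,n)$ satisfies $a\subseteq e\subseteq X$. Otherwise $e\not\subseteq X$, and $w\wedge\neg E_nX$ is consistent. By monotonicity, Int₂ and (2),
$$w\wedge\neg E_nX\ \le\ w\wedge\neg E_n\bot\ \le\ w\wedge S_n\top\ \le\ w\wedge S_ne.$$
So $e$ itself is a member of $\mu(w,n)$ that is not contained in $X$. ∎

### Completeness

We show by induction that $\|\sigma\|=[\sigma]$ for all $\sigma\in\Sigma$. Atoms and Boolean connectives are immediate from (3). For a modal formula with argument $\varphi$, put $X=[\varphi]$. By the induction hypothesis $X=\|\varphi\|$, so it suffices to prove the relevant one of the identities
$$
\begin{aligned}
{}[S_n\varphi]&=\{w: a\subseteq X\text{ for some }a\in\mu(w,n)\},\\
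[E_n\varphi]&=\{w:Q_n(w)\subseteq X\},\\
[C_n\varphi]&=\{w:Q_n^+(w)\subseteq X\}.
\end{aligned}\tag{6}
$$
The first two follow from the Lemma and (3), since $X$ is provably equivalent to $\varphi$.

For the third, (E) shows that a set $Y\subseteq W$ satisfies (1) if and only if
$$Y\le E_n(Y\wedge\varphi).$$
By FP, $[C_n\varphi]$ is such a set. By Ind, every such set satisfies $Y\le C_n\varphi$, that is, $Y\subseteq[C_n\varphi]$. So $[C_n\varphi]$ is the largest set satisfying (1), as required.

Thus $\|\chi\|=[\chi]$, which is nonempty because $\chi$ is consistent. Applying this to the negation of an unprovable formula completes the proof of Theorem 1. ∎

### Two remarks

**Where the saving comes from.** In [BCR], the agents named $n$ at $w$ are indexed by the formulas $S_n\varphi$ belonging to $w$. The closure must therefore be enlarged to supply them. Even then, the disjunction to which Ind is applied lies outside the closure and needs its own argument. With (5), a state need not even decide whether anyone is named $n$, and (E) already covers every disjunction of states.

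**Nameless agents.** Definition 2 of [BCR] asks that $R_a$ be reflexive, and that $R_a(w)$ be empty when $a$ has no name at $w$. We read reflexivity there as applying where $a$ has a name. Such models are among ours, so soundness holds for them. For completeness, delete the $a$-arrows leaving states where $a$ has no name. No truth clause consults these arrows.

One could instead insist on reflexivity everywhere, so that every agent has a name at every state. For infinite $N$ our proof covers this reading too: keep all arrows, and give every agent, at every state, a name not occurring in $\chi$. For finite $N$ the theorem would be false on this reading. The formula $\bigvee_{n\in N}S_n\top$ would be valid, but it is unprovable, since it fails in our models when all names are empty.

## 4. Adding distributed knowledge

This section is not needed for Theorem 1.

In [BCR], $D_n\varphi$ holds at $w$ if $\bigcap_{a\in G}R_a(w)\subseteq\|\varphi\|$ for some nonempty $G\subseteq\mu(w,n)$. Equivalently,
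$$w\models D_n\varphi\iff\mu(w,n)\neq\varnothing\ \text{ and }\bigcap_{a\in\mu(w,n)}R_a(w)\subseteq\|\varphi\|.$$
Their system $AX_{\mathcal{ND}}$ extends $AX_{\mathcal N}$ by four axioms.

- **D1:** $D_n\varphi\wedge D_n(\varphi\to\psi)\to D_n\psi$.
- **D2:** $S_n\varphi\to D_n\varphi$.
- **D3:** $D_n\varphi\to\varphi$.
- **D4:** $D_n\varphi\wedge E_n(\varphi\to\psi)\to D_n\psi$.

Let $AX_{\mathcal{NCD}}$ consist of the axioms and rules of $AX_{\mathcal{NC}}$ and $AX_{\mathcal{ND}}$, over the language with all four modalities.

**Theorem 2.** *$AX_{\mathcal{NCD}}$ is sound and complete for the class of all models. Every consistent formula with $k$ subformulas is satisfiable in an S5 model with at most $2^{k+1}$ states.*

*Proof.* If $\mu(w,n)$ is empty, the antecedents of D1–D4 are false at $w$. Otherwise the intersection above contains $w$ and is contained in each $R_a(w)$ with $a\in\mu(w,n)$. This gives soundness.

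For completeness, let $\chi$ be consistent. Construct $W$, $e$, $\mu$ and $Q_n$ as in Section 3, using provability in $AX_{\mathcal{NCD}}$. The Lemma and the identities (6), with $X=[\varphi]$, hold with the same proofs.

**The intended intersection.** By D4 and Nec, $D_n$ is monotone. With D1 this gives $D_n\varphi\wedge D_n\psi\le D_n(\varphi\wedge\psi)$. By D4 and D3 we have $D_n\varphi\wedge E_n\bot\le D_n\bot\le\bot$, so Int₂ gives $D_n\varphi\le S_n\top$.

Fix $w$ and $n$. The family of sets $X\subseteq W$ with $w\wedge S_n\top\le D_nX$ is closed under intersections and supersets. It contains $e$, because $w\wedge S_n\top\le S_ne\le D_ne$. Let $d=d(w,n)\subseteq e$ be its least member.

By (S), $\mu(w,n)\ne\varnothing$ iff $w\wedge S_n\top$ is consistent. Together with $D_nX\le S_n\top$, this yields
$$w\le D_nX\ \Longrightarrow\ \big(\mu(w,n)\ne\varnothing\text{ and }d\subseteq X\big)\ \Longrightarrow\ w\wedge D_nX\text{ is consistent}.\tag{7}$$
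Suppose $\mu(w,n)\neq\varnothing$. Then $w\in d$, by D3 and the second implication with $X=d$. Also $e\in\mu(w,n)$ by (5) and monotonicity, so $d\subseteq e=Q_n(w)$.

**Two copies.** For $X\subseteq W$ write $X'=X\times\{0,1\}$. The new model has state set $W'$, and an atom $p$ is true at $(w,j)$ iff $w\le p$. Its agents are the subsets of $W'$, with equivalence relations defined as before. Put
$$\mu'((w,j),n)=\{(a\times\{i\})\cup d(w,n)':\ a\in\mu(w,n),\ i\in\{0,1\}\}.$$
Each of these agents contains $(w,j)$, and so is its own equivalence class at $(w,j)$. Their union is $Q_n(w)'$. If there are any, their intersection is $d(w,n)'$, because $a\times\{0\}$ and $a\times\{1\}$ are disjoint.

**Truth.** We show by induction that $\|\sigma\|=[\sigma]'$ in the new model, for all $\sigma\in\Sigma$. Atoms and Boolean connectives are immediate. In the modal cases put $X=[\varphi]$, so that $\|\varphi\|=X'$.

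- *$E_n\varphi$ and $C_n\varphi$.* The set of states reached from $(w,j)$ in one $n$-step is $Q_n(w)'$. Hence the set reached in one or more steps is $Q_n^+(w)'$. Now apply (6).
- *$D_n\varphi$.* This holds at $(w,j)$ iff $\mu(w,n)\ne\varnothing$ and $d\subseteq X$. By (7) and (3), that is equivalent to $w\in[D_n\varphi]$.
- *$S_n\varphi$.* This holds at $(w,j)$ iff $a\cup d\subseteq X$ for some $a\in\mu(w,n)$. By (6), that means $w\in[S_n\varphi]$ and $d\subseteq X$. The first condition implies the second, since it gives $w\le D_nX$ by D2, and then (7) applies.

So $\|\chi\|=[\chi]'\ne\varnothing$. ∎

The principles for $C_n$ were used only in the $C_n$ case of the inductions. Omitting that case from Section 4 proves the completeness of $AX_{\mathcal{ND}}$ [BCR, Theorem 4]. Omitting it from Section 3 proves the completeness of $AX_{\mathcal N}$. Reading $\mu(w,n)$ there as a family of neighbourhoods of $w$ gives the version for reflexive neighbourhood frames [BCR, Theorem 1]. Thus all three completeness theorems of [BCR] follow from definition (5).
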